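# Sparse inverse Cholesky factors for Matérn kernels with a bounded number of neighbours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vecchia approximations replace the inverse Cholesky factor of a kernel matrix by a sparse matrix built from local predictions. The known accuracy theorems need more neighbours as the number $N$ of nodes grows. They also concern Green's functions of integer order with boundary conditions, which excludes the Matérn kernel itself.

We prove that, for quasi-uniform nodes, a number of neighbours independent of $N$ gives any prescribed relative accuracy in the spectral norm, provided the local predictions are made exact on polynomials. This holds for Matérn kernels of every smoothness, in every dimension, and up to the boundary. We also prove two lower bounds. Exponential accuracy is impossible for fractional orders, and without the polynomial constraint the condition number can grow like a power of $N$.

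**MSC classification:** 65F08, 65D12, 62M30, 41A27

**Keywords:** Vecchia approximation · Matérn kernel · Screening effect · Inverse estimates

## 1 Introduction

Kernel interpolation and Gaussian process regression lead to dense and ill-conditioned matrices. A widely used remedy, due to Vecchia [1], orders the nodes and predicts each value from a few nearby predecessors. This paper determines whether a fixed number of predecessors can suffice as the nodes become dense.

We consider the Matérn kernel of smoothness $\nu>0$,
$$\Phi(x)=(2\pi)^{-d}\int_{\mathbb R^d}(1+|\omega|^2)^{-\tau}e^{i\omega\cdot x}\,d\omega,\qquad \tau=\nu+d/2 .$$
It is a multiple of $|x|^\nu K_\nu(|x|)$, and its native space is $H^\tau(\mathbb R^d)$. Other variances and ranges are obtained by rescaling. For distinct nodes $X=\{x_1,\dots,x_N\}$ in a region $\Omega$, let $A=(\Phi(x_i-x_j))_{ij}$.

Predict $f(x_i)$ from all preceding values by kernel interpolation, and divide the error by its standard deviation. The coefficients of these functionals form a lower triangular matrix $U$ with $UAU^\top=I$. Using only some predecessors in each row gives the *classical Vecchia factor*.

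The quality of a factor $U$ is determined by the eigenvalues $e_j$ of $UAU^\top-I$. The relative spectral error is $\max_j|e_j|$. The Kullback–Leibler divergence between the exact and the approximate Gaussian law is
$$\mathrm{KL}(U)=\tfrac12\sum_j\big(e_j-\log(1+e_j)\big).\tag{1}$$

Schäfer, Katzfuss and Owhadi [2], building on [3], showed that $O(\log^d(N/\varepsilon))$ neighbours give $\mathrm{KL}(U)\le\varepsilon$ for quasi-uniform nodes. Their kernel must be the Dirichlet Green's function of an elliptic differential operator. This leaves two questions.

1. What accuracy holds for the Matérn kernel, with fractional order allowed and no boundary conditions?
2. Must the number of neighbours grow with $N$ in order to keep the spectral error small?

Let $h_X$ be the fill distance of $X$ in $\Omega$, and put $m_X=\max_x|X\cap B(x,h_X)|$. This number is bounded for quasi-uniform nodes.

**Theorem 1 (Main result).** *Let $\Omega\subset\mathbb R^d$ be compact and satisfy an interior cone condition, and let $\nu>0$. There are $C,\gamma,\rho_0>0$, depending only on $\Omega$ and $\nu$, with the following property. For every finite $X\subset\Omega$ and every $\rho\ge\rho_0$, the lower triangular matrix $U$ of Definition 3 has at most $Cm_X\rho^d$ nonzero entries per row and satisfies*
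$$\|UAU^\top-I\|_2\le C\rho^{-\gamma}.$$

This $U$ is a grouped Vecchia factor whose local predictions reproduce polynomials of degree $\lfloor\tau\rfloor$. Theorem 7 shows that the constraint cannot be dropped in general. It also shows that the bound of [2] fails for every $\tau\notin\mathbb N$.

With $\varepsilon=C\rho^{-\gamma}$ and $s_{f,X}$ the kernel interpolant, Theorem 1 reads
$$(1-\varepsilon)\|s_{f,X}\|_{H^\tau}^2\le \big|U(f|_X)\big|^2\le(1+\varepsilon)\|s_{f,X}\|_{H^\tau}^2 .\tag{2}$$
The left inequality is an inverse statement: small local prediction errors force smoothness.

Our proof adapts the method of Wenzel's sharp inverse theorem [4]. He selects nodes by averaging, depending on the function at hand, so that its discrete norm is controlled by a continuous one. He then combines the stability bound for kernel matrices with a summation over nested point sets. Here the selection controls the low frequencies of a local prediction error by its high frequencies, and the stability bound decouples the levels.

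Section 2 fixes notation, defines $U$ and reviews earlier work. Section 3 states the utility results, and Section 4 proves Theorem 1 and states the lower bounds. Sections 5 and 6 discuss the results. The remaining proofs are in Appendix A.

## 2 Background

Unless stated otherwise, constants in $\lesssim$ and $\asymp$ depend only on $\Omega$ and $\nu$. We put
$$n=\lfloor\tau\rfloor+1,\qquad \theta=\min(n-\tau,\nu/2)\in(0,1],$$
and $\mathcal P$ denotes the polynomials of degree less than $n$.

### 2.1 Geometry of the region and the nodes

The cone condition says that each $x\in\Omega$ is the vertex of a cone in $\Omega$ with a fixed half-angle in $(0,\pi/2)$ and a fixed radius $r_\Omega\le1$. We call a set $G$ *thick at scale $t$* if $G\cap B(z,t)$ contains a ball of radius $c_\Omega t$ for every $z\in G$.

We fix $c_\Omega>0$ so that every union of cones with that angle and radius $r_\Omega R$ is thick at all scales $t\le R$. This is possible because a cone is convex and can be shrunk towards any of its points. In particular, $\Omega$ is thick at all scales $t\le1$.

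We write $h_X=\sup_{x\in\Omega}\operatorname{dist}(x,X)$, and $q_X$ is half the least distance between two nodes. A set is *$\ell$-separated* if its points are at least $\ell$ apart. An *$\ell$-net* is an $\ell$-separated set $Z\subset\Omega$ with $h_Z\le2\ell$.

The geometric greedy, or maximin, ordering of $X$ starts anywhere and always selects a node farthest from those already selected. Let $r(x)$ be this distance when $x$ is selected, with $r=\infty$ for the first node. Define $k_1\in\mathbb Z$ by $2^{-k_1-1}<h_X\le2^{-k_1}$, and set
$$Z_k=\{x\in X:r(x)>2^{-k}\}\quad(k\le k_1),\qquad Z_k=X\quad(k>k_1).$$
For $k\le k_1$, every node is within $2^{-k}$ of $Z_k$, so $Z_k$ is a $2^{-k}$-net. We call $Z_{k+1}\setminus Z_k$ *level $k$*. The last level need not be separated.

### 2.2 Sobolev spaces

Let $\langle\omega\rangle=(1+|\omega|^2)^{1/2}$ and $\|f\|_s^2=\int\langle\omega\rangle^{2s}|\hat f|^2$, with the unitary Fourier transform. *Splitting $f$ at scale $t$* means writing $f=f^{\rm lo}+f^{\rm hi}$, where the two parts carry the frequencies $t\langle\omega\rangle\le1$ and $t\langle\omega\rangle>1$.

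We use three standard inequalities. The first is
$$\|f\|_{as}\le\|f\|_0^{1-a}\|f\|_s^{a}\qquad(0\le a\le1).\tag{3}$$

The second is the Bramble–Hilbert lemma. Let $B$ be a ball or cube of diameter $t$, and let $\Pi_B$ be the $L^2(B)$ projection onto $\mathcal P$. Since $n>d/2$,
$$\sum_{j\le n}t^j\|\nabla^j(f-\Pi_Bf)\|_{L^2(B)}+t^{d/2}\|f-\Pi_Bf\|_{L^\infty(B)}\lesssim t^n\|\nabla^nf\|_{L^2(B)}.\tag{4}$$

Third, for an $\ell$-separated set $Y$ and fixed $s>d/2$,
$$\ell^d\sum_{y\in Y}|f(y)|^2\lesssim\|f\|_0^2+\ell^{2s}\|f\|_s^2.\tag{5}$$
For $\ell=1$ this holds because the Gram matrix of the $\delta_y$ in $H^{-s}$ has exponentially decaying entries. The general case follows by scaling.

### 2.3 The kernel and the sparse factor

For finite $Y$, let $\mathcal M(Y)=\operatorname{span}\{\delta_y:y\in Y\}$. Let $\mathcal M_0(Y)$ be the subspace that annihilates $\mathcal P$. Functionals carry the norm $\|\mu\|=\|\mu\|_{-\tau}$. Thus $A$ is the Gram matrix of the $\delta_{x_i}$, and $\mu(f)=\langle\Phi*\mu,f\rangle_\tau$.

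The symbol estimates for $\langle\omega\rangle^{-2\tau}$ give
$$|\nabla^{2n}\Phi(x)|\lesssim|x|^{2\nu-2n}\qquad(x\ne0).\tag{6}$$
The stability bound [5, Chapter 12] states that, for $\ell$-separated $Y$ with $\ell\le1$,
$$\Big\|\sum_{y\in Y}c_y\delta_y\Big\|\gtrsim\ell^{\nu}|c|.\tag{7}$$
As in [4], we use it to bound a strong norm by a weaker one. Bernstein inequalities above the native smoothness are known (see [6]), and we include the short proof of the version we need.

**Lemma 2.** *If $Y$ is $\ell$-separated, $\ell\le1$ and $\mu\in\mathcal M(Y)$, then $\ell^\theta\|\Phi*\mu\|_{\tau+\theta}\lesssim\|\mu\|$.*

*Proof.* Put $s=\tau-\theta>d/2$, so that $\|\Phi*\mu\|_{\tau+\theta}=\|\mu\|_{-s}$. Split $f\in H^s$ at scale $\ell$. Then $|\mu(f^{\rm lo})|\le\ell^{-\theta}\|\mu\|\|f\|_s$. By (5) and (7),
$$|\mu(f^{\rm hi})|\lesssim\ell^{-\nu}\|\mu\|\,\ell^{s-d/2}\|f\|_s=\ell^{-\theta}\|\mu\|\|f\|_s.\qquad\square$$

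For a cube $Q$, let $aQ$ be the closed concentric cube with $a$ times the side length.

**Definition 3.** Let $\rho\ge2$, $k_0=\lceil\log_2\rho\rceil$ and $R_k=\rho2^{-k}$. The *initial block* is $Z_{k_0}$. For $k_0\le k\le k_1$, partition $\mathbb R^d$ into grid cubes $Q$ of side $R_k\le1$. The nonempty sets $(Z_{k+1}\setminus Z_k)\cap Q$ are the *blocks* of level $k$. Reorder the nodes within these levels so that each block is consecutive.

- For $x_i$ in the initial block, $\lambda_i$ is the element of least norm in $\delta_{x_i}+\mathcal M(\{x_1,\dots,x_{i-1}\})$.
- For $x_i$ in a block with cube $Q$, $\lambda_i$ has least norm among the elements of $\delta_{x_i}+\mathcal M(\{x_1,\dots,x_{i-1}\}\cap5Q)$ that annihilate $\mathcal P$.

Row $i$ of $U$ consists of the coefficients of $\lambda_i/\|\lambda_i\|$.

Each constrained row is a small universal kriging problem. Proposition 6 shows that it is solvable once $\rho$ is large.

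### 2.4 Related work

The ingredients of Definition 3 are established. Stein, Chi and Welty [7] use blocks and error contrasts to handle an unknown mean. Guinness [8] advocates maximin ordering and grouping, and grouping reappears as the supernodes of [2]. In scattered data approximation, the iteration of Faul, Goodsell and Powell [9] uses a closely related triangular system of local Lagrange functions. Its small iteration counts are well documented, but we know of no bound for them that is uniform in $N$.

The closest accuracy results are [2, 3]. They rest on exponential decay, which is derived from the locality of the differential operator. Their experiments include fractional Matérn kernels, which their theorems do not cover. Kang, Schäfer, Guinness and Katzfuss [10] draw statistical consequences from this theory, using boundary conditioning and polylogarithmically many neighbours. The local Lagrange bases on the sphere in [11] also need polylogarithmically many neighbours.

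Other results do not bound $UAU^\top-I$. Szabó and Zhu [12] obtain optimal posterior contraction rates for Vecchia processes whose conditioning sets are norming sets of fixed size. Zhang, Tang and Banerjee [13] study parameter estimation under Vecchia's approximation. Stein [14] proves screening for the prediction of a single value from a lattice. Sparse approximations of linear size are known in wavelet coordinates on smooth manifolds [15], but these are not triangular factors acting on point values.

To our knowledge, no earlier result gives uniformly small spectral error with boundedly many neighbours for Matérn kernels when $d\ge2$.

Besides the method of [4], we use norming sets [16], Widman's hole-filling argument [17], and the almost-diagonal summation of wavelet theory [18].

## 3 Utility statements: From averaging to screening

The proofs for this section are given in Appendix A.

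### 3.1 Averaging yields control from the nodes

The first statement is a version of the selection argument in [4, Section 3]. We additionally require the selected nodes to determine polynomials stably.

**Lemma 4.** *There is $C_0\ge2$ with the following property. Let $Z$ be an $\ell$-net, let $C_0\ell\le t\le1$, and let $G\subset\Omega$ be thick at scale $t$. For every $z\in G$ and every function $g$ on $Z$, there is $Y_z\subset Z\cap G\cap B(z,t)$ such that*
$$\|p\|_{L^\infty(B(z,t))}\lesssim\max_{Y_z}|p|\quad(p\in\mathcal P),\qquad t^d\max_{Y_z}|g|^2\lesssim\ell^d\sum_{y\in Z\cap B(z,t)}|g(y)|^2 .$$

It follows that a smooth function is small near $G$ if it agrees at the nodes with a function that is small in $L^2$.

**Proposition 5.** *In the setting of Lemma 4, let $\psi\in H^n_{\rm loc}(\mathbb R^d)$ and $g\in H^\tau$ agree on $Z\cap G$. Let $\zeta$ be smooth and supported within distance $(1+\sqrt d)t$ of $G$, with $|\nabla^j\zeta|\lesssim t^{-j}$ for $j\le n$. Then*
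$$\|\zeta\psi\|_0+t^n\|\zeta\psi\|_n\lesssim t^n\|\nabla^n\psi\|_0+\|g\|_0+\ell^\tau\|g\|_\tau .$$

### 3.2 Control from the nodes yields screening

The next statement says that local prediction is almost as good as prediction from all available nodes. It also says that the prediction error has little energy at low frequencies.

**Proposition 6.** *There is $\kappa\in(0,\theta]$ with the following property. Let the finite set $Y\subset\Omega$ contain an $\ell$-net. Let $\rho\ge C_0$, and let $Q$ be a cube of side $R=\rho\ell\le1$. Let $\alpha$ be a finitely supported signed measure on $Q\cap\Omega$.*

*Then $\alpha+\mathcal M(Y\cap5Q)$ contains functionals that annihilate $\mathcal P$. The one of least norm, $\mu$, satisfies*
$$\|\mu\|\le(1+C\rho^{-2\kappa})\operatorname{dist}(\alpha,\mathcal M(Y)),\tag{8}$$
*and, for $\ell\le t\le R$ and $f\in H^{\tau+\theta}$,*
$$|\mu(f)|\lesssim(\ell/t)^\kappa\,\|\mu\|\,\big(\|f\|_\tau+t^\theta\|f\|_{\tau+\theta}\big).\tag{9}$$

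It matters that $\alpha$ is arbitrary. A block has about $\rho^d$ rows, so a bound for single rows with a small exponent $\kappa$ could not be summed.

## 4 Main statement: Screening yields spectral accuracy

Proposition 6 makes any two blocks almost orthogonal. To add up these interactions without losing a factor that depends on $N$, we show that they also decay in space and across levels.

*Proof of Theorem 1.* Take $\rho_0=C_0$.

A row of level $k_0\le k<k_1$ is supported in $Z_{k+1}\cap5Q$, which has $O(\rho^d)$ points. On the last level, $5Q$ is covered by $O(\rho^d)$ balls of radius $h_X$. If $k_0\le k_1$, the initial block has $O(\rho^d)$ points by separation. If $k_0>k_1$, then $h_X>1/(2\rho)$, so $N\lesssim m_X\rho^d$ and $U$ is the exact factor. This proves the sparsity bound, and we may assume $k_0\le k_1$.

The matrix $\Gamma=UAU^\top$ is the Gram matrix of the functionals $\lambda_i/\|\lambda_i\|$. In this proof the initial block counts as level $k_0-1$. We write $\Gamma_{bb'}$ and $\Gamma_{kk'}$ for the submatrices belonging to two blocks and two levels. Let $W_b=\operatorname{span}\{\lambda_i:x_i\in b\}$.

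*Step 1: Two blocks.* Let $b$ have level $k\ge k_0$ and cube $Q$, and let $Y\supset Z_k$ be the set of nodes preceding $b$. For $x_i\in b$, minimality gives
$$\lambda_i\perp\mathcal M_0(\{x_1,\dots,x_{i-1}\}\cap5Q).$$
This space contains $\mathcal M_0(Y\cap5Q)$ and the earlier $\lambda_j$ of the same block. Hence $\Gamma_{bb}=I$, which also holds for the initial block.

Moreover, each $\mu\in W_b$ annihilates $\mathcal P$ and is orthogonal to $\mathcal M_0(Y\cap5Q)$. It is therefore the minimiser in Proposition 6, with $\alpha$ the restriction of $\mu$ to $b$. By (8), its projection onto $\mathcal M(Y)$ has squared norm
$$\|\mu\|^2-\operatorname{dist}(\alpha,\mathcal M(Y))^2\lesssim\rho^{-2\kappa}\|\mu\|^2 .$$
Every earlier block $b'$ has $W_{b'}\subset\mathcal M(Y)$. Consequently
$$\|\Gamma_{bb'}\|_2\lesssim\rho^{-\kappa}\qquad(b\ne b').\tag{10}$$

*Step 2: One level.* Fix $k\ge k_0$, and put $\ell=2^{-k}$ and $R=R_k$. For each block $b$ of this level, take a cutoff $\chi_b$ that equals one on $5Q$, is supported in $6Q$, and satisfies $|\nabla^j\chi_b|\lesssim R^{-j}$. Set $f_b=\chi_b(f-\Pi_{6Q}f)$. Then $\mu(f)=\mu(f_b)$ for $\mu\in W_b$. By (4),
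$$\|f_b\|_0\lesssim\|f\|_{L^2(6Q)},\qquad R^{-n}\|f_b\|_0+\|f_b\|_n\lesssim\|\nabla^nf\|_{L^2(6Q)}.\tag{11}$$

The cubes $6Q$ have bounded overlap. Interpolating the linear map $f\mapsto(f_b)_b$ between $s=0$ and $s=n$ gives
$$\sum_b\big(R^{-2s}\|f_b\|_0^2+\|f_b\|_s^2\big)\lesssim\|f\|_s^2\qquad(0\le s\le n).\tag{12}$$
With (3), the case $s=\tau+\theta$ also yields
$$\sum_b\|f_b\|_\tau^2\lesssim R^{2\theta}\|f\|_{\tau+\theta}^2 .\tag{13}$$

Now let $\mu=\sum_ia_i\lambda_i/\|\lambda_i\|$, where the sum runs over level $k$. Then $\mu=\sum_b\mu_b$ with $\mu_b\in W_b$ and $\sum_b\|\mu_b\|^2=|a|^2$. Since $\mu(f)=\sum_b\mu_b(f_b)$, the Cauchy–Schwarz inequality and (12) give
$$\|\mu\|\lesssim|a|.\tag{14}$$
We claim further that
$$|\mu(f)|\lesssim(\ell/t)^\kappa|a|\big(\|f\|_\tau+t^\theta\|f\|_{\tau+\theta}\big)\qquad\text{for all }t\ge\ell.\tag{15}$$
For $t\le R$, apply (9) to each $\mu_b(f_b)$ and use (12). For $t>R$, apply (9) at scale $R$ and use (12) and (13). This gives the bound $\rho^{-\kappa}R^\theta|a|\|f\|_{\tau+\theta}$. It implies (15), because $\kappa\le\theta$ gives $\rho^{-\kappa}(R/t)^\theta\le(\ell/t)^\kappa$.

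*Step 3: Distant levels.* Let $\mu'$ be a combination of the same kind on a level $k'<k$, with coefficients $a'$. Then $\|\mu'\|\lesssim|a'|$, by (14) or by orthonormality in the initial block. Its support lies in $Z_{k'+1}$, which is $t$-separated for $t=2^{-k'-1}\ge\ell$.

Apply (15) to $f=\Phi*\mu'$ and use Lemma 2. Together with (14) for the case $k=k'$, this gives
$$\|(\Gamma-I)_{kk'}\|_2\lesssim2^{-\kappa|k-k'|}.\tag{16}$$

*Step 4: Nearby levels.* Let $k\ge k'\ge k_0$, and put $R=R_k$ and $R'=R_{k'}\ge R$. By (3) and (11), every $\mu\in W_b$ on level $k$ satisfies
$$|\mu(f)|\le\|\mu\|\|f_b\|_\tau\lesssim R^{n-\nu}\|\mu\|\sup_{6Q}|\nabla^nf| .$$

Suppose the centres of the cubes of $b$ and $b'$ are at distance $D\ge LR'$, where $L\ge12\sqrt d$. We apply the last bound in both variables of $\Phi(x-y)$ and use (6). As $2(n-\nu)\ge d+2\theta$,
$$\|\Gamma_{bb'}\|_2\lesssim(RR')^{n-\nu}D^{2\nu-2n}\le(R'/D)^{d+2\theta}.$$
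In any block row or block column of $\Gamma_{kk'}$, these terms sum to $O(2^{d(k-k')}L^{-2\theta})$. There are $O(2^{d(k-k')}L^d)$ other terms, and Step 1 applies to them.

Take $L=12\sqrt d\,\rho^{\kappa/(d+2\theta)}$. The Schur test gives
$$\|(\Gamma-I)_{kk'}\|_2\lesssim2^{d|k-k'|}\rho^{-\kappa'},\qquad\kappa'=\frac{2\theta\kappa}{d+2\theta}.\tag{17}$$
For $k'=k_0-1$, this follows directly from Step 1, because level $k$ has $O(2^{d(k-k_0)})$ blocks.

*Step 5: Summation.* The Schur test over the levels, with (16) and (17), gives
$$\|\Gamma-I\|_2\lesssim\sum_{j\ge0}\min\big(2^{-\kappa j},\,2^{dj}\rho^{-\kappa'}\big)\lesssim\rho^{-\gamma},\qquad\gamma=\frac{\kappa\kappa'}{\kappa+d}.\qquad\square$$

We record three consequences, for $\varepsilon=C\rho^{-\gamma}\le1/2$.

- **Cost.** Given the ordering and the conditioning sets, each row costs $O((m_X\rho^d)^3)$ operations. For quasi-uniform nodes and fixed $\varepsilon$, both storage and construction are $O(N)$.
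- **Other kernels.** Suppose a kernel has a native space on $\Omega$ that is norm-equivalent to $H^\tau(\mathbb R^d)|_\Omega$, as Wendland kernels do for suitable $\tau$. Its matrix $\tilde A$ satisfies $c^\top\tilde Ac\asymp c^\top Ac$, with constants depending also on the kernel, since both sides are squared dual norms of $\sum_i c_i\delta_{x_i}$. So $U\tilde AU^\top$ has a condition number bounded independently of $X$.
- **Gaussian processes.** By (2), the approximate covariance satisfies $(1+\varepsilon)^{-1}A\preceq(U^\top U)^{-1}\preceq(1-\varepsilon)^{-1}A$. Every variance of a linear combination is therefore correct up to these factors, and so is every conditional variance. By (1), $\mathrm{KL}(U)\le N\varepsilon^2$. The classical factor minimises $\mathrm{KL}$ for a given pattern [2, Theorem 2.1], so it obeys this last bound too.

We now show that neither the algebraic rate nor the polynomial constraint is an artefact of the proof. Allow any reordering within the levels of Section 2.1. We say that an invertible lower triangular matrix has *radius $M$* if the row of each node $x$ of level $k$ is supported in $B(x,M2^{-k})$.

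Our factor has radius $O(\rho)$. The distance-based pattern of [2] with parameter $M$ has radius $M$. The pattern of $m$ nearest predecessors has radius $O(m^{1/d})$.

**Theorem 7.** *Let $\Omega$ and $\nu$ be as in Theorem 1.*

*(a) Let $\tau\notin\mathbb N$. There are $c,\eta,h_0>0$ such that, whenever $h_X\le h_0$ and $1\le M\le h_X^{-\eta}$, every matrix $U$ of radius $M$ satisfies*
$$\|UAU^\top-I\|_2\ge cM^{-d-2\tau},\qquad\mathrm{KL}(U)\ge c\,h_X^{-d/5}.$$

*(b) Let $d\ge2$, $\nu_*=\lceil\nu\rceil-1$ and $M\ge C_0$. There are $c_M>0$ and arbitrarily large maximin-ordered sets $X$ with $h_X\le8q_X$ for which the following holds. Let $U$ be a classical Vecchia factor of radius $M$ in which each node $x$ of level $k$ is conditioned at least on $Z_k\cap B(x,C_02^{-k})$. Then*
$$\operatorname{cond}(UAU^\top)\ge c_MN^{1-2(\nu-\nu_*)/d}.$$

The exponent in (b) is positive for all $\nu$ if $d\ge3$, and for all $\nu\notin\mathbb N$ if $d=2$. The proof is in Appendix A.

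## 5 Discussion

The Matérn case differs from the theory of [2, 3] in two ways. For fractional orders, Theorem 7(a) shows that the divergence tends to infinity for every polylogarithmic radius, whatever weights are used. On the other hand, Theorem 1 shows that a fixed relative accuracy needs no growth of the radius at all. For $\tau\notin\mathbb N$ and sufficiently dense nodes, the radius needed for a small spectral error $\varepsilon$ thus lies between two positive powers of $1/\varepsilon$.

The classical weights fail for the following reason. They minimise the variance of each prediction separately, which leaves a small error on polynomials. Across a fine level these errors add up. The constraint removes them, and by (8) it raises each variance only by a factor $1+O(\rho^{-2\kappa})$.

**Example 8.** For the exponential kernel $e^{-|x|}$ in the plane, $\nu=1/2$ and $\tau=3/2$. For every fixed, sufficiently large number of nearest neighbours, there are quasi-uniform sets on which the classical factor leaves a condition number of order at least $\sqrt N$. Here $\mathcal P$ consists of the affine functions. So the grouped factor, with three linear constraints per row, keeps the condition number as close to one as desired for all $N$.

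Some finer questions remain open. We have not identified the best exponent $\gamma$, and our constants are not explicit. Theorem 7(a) does not treat integer $\tau$. Our upper bound uses grouped conditioning sets, and we do not prove it for constrained predictions from ungrouped nearest neighbours.

## 6 Conclusion

Matérn matrices on quasi-uniform nodes have approximate inverse Cholesky factors with $O(N)$ entries and any prescribed relative spectral accuracy. The factors come from local kriging with polynomial constraints, for every smoothness and without boundary conditioning. They also precondition every kernel with the same Sobolev native space, uniformly in $N$. The exponential accuracy known for differential operators does not extend to fractional orders.

## A Further proofs

### A.1 Proof of Lemma 4

Fix a $\mathcal P$-unisolvent set of $\dim\mathcal P$ points in the open unit ball. Surround these points by disjoint closed balls of equal radius inside the unit ball. By continuity of the Vandermonde determinant, the radius can be taken so small that any choice of one point from each ball is unisolvent, with a uniform norming constant.

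Map this configuration by a similarity into a ball of radius $c_\Omega t$ contained in $G\cap B(z,t)$. The small balls then lie in $\Omega$ and have radius comparable to $t$. Since $h_Z\le2\ell$, each contains at least $c(t/\ell)^d$ points of $Z$, provided $t\ge C_0\ell$ with $C_0$ large.

In each small ball, select a node at which $|g|$ is least. There $|g|^2$ is at most its average over the nodes of that ball. The selected nodes form $Y_z$. $\square$

### A.2 Proof of Proposition 5

Let $z$ run through a maximal $t$-separated subset of $G$. The balls $B_z=B(z,(2+\sqrt d)t)$ cover the support of $\zeta$ with bounded overlap. Put $p_z=\Pi_{B_z}\psi$ and $E_z=t^n\|\nabla^n\psi\|_{L^2(B_z)}$, and take $Y_z$ from Lemma 4.

On $Y_z$ we have $\psi=g$, so (4) gives $|p_z|\le|g|+Ct^{-d/2}E_z$ there. By (4), Lemma 4 and the equivalence of norms on $\mathcal P$,
$$\sum_{j\le n}t^j\|\nabla^j\psi\|_{L^2(B_z)}\lesssim E_z+t^{d/2}\max_{Y_z}|p_z|\lesssim E_z+\Big(\ell^d\sum_{y\in Z\cap B(z,t)}|g(y)|^2\Big)^{1/2}.$$
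Square this, sum over $z$ and apply (5) with $s=\tau$. The Leibniz rule and $t\le1$ give the claim. $\square$

### A.3 Proof of Proposition 6

We may assume that $Q$ meets $\Omega$. The set $\Omega\cap5Q$ need not be thick, so we first work on a subset. Let $G$ be the union of the cones of radius $r_\Omega R$ attached to the points of $\Omega$ within distance $R$ of $Q$. Then $G$ contains these points, lies in $\Omega\cap5Q$, and is thick at all scales $t\le R$.

By Lemma 4 with $t=R$, no nonzero element of $\mathcal P$ vanishes on $Y\cap G$. Hence $\alpha+\mathcal M(Y\cap G)$ contains functionals that annihilate $\mathcal P$. Let $\mu_G$ be the one of least norm. If $\mu_G=0$, then $\mu=0$ and there is nothing to prove. Otherwise we normalise so that $\|\mu_G\|=1$.

Put $u=\Phi*\mu_G$. Since $\mu_G\perp\mathcal M_0(Y\cap G)$, there is $p\in\mathcal P$ with
$$u+p=0\quad\text{on }Y\cap G.\tag{18}$$

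*Step 1: Decay at low frequencies.* The measure $d\sigma=\langle\omega\rangle^{2\tau}|\hat u|^2d\omega$ has mass one. With $\xi=(t\langle\omega\rangle)^{2\theta}$, define
$$\Theta(t)=\int\frac{d\sigma}{1+\xi},\qquad F(t)=\int\frac{\xi\,d\sigma}{(1+\xi)^2}.$$
Then
$$-t\Theta'=2\theta F,\qquad F\le\Theta\le\sigma\{\xi\le1\}+2F,\qquad\int\min(\xi,\xi^{-1})\,d\sigma\le4F.\tag{19}$$

Let $C_0\ell\le t\le R$, and split $u$ at scale $t$. Since $\theta\le\min(\tau,n-\tau)$, the last inequality in (19) gives
$$t^{n-\tau}\|u^{\rm lo}\|_n+t^{\tau}\|u^{\rm lo}\|_{2\tau}+t^{-\tau}\|u^{\rm hi}\|_0+t^{\tau-n}\|u^{\rm hi}\|_{2\tau-n}\lesssim F(t)^{1/2}.\tag{20}$$
By (18), the function $\psi=u^{\rm lo}+p$ agrees with $-u^{\rm hi}$ on $Y\cap G$. For every cutoff $\zeta$ as in Proposition 5, we therefore obtain
$$\|\zeta\psi\|_0+t^n\|\zeta\psi\|_n\lesssim t^\tau\big(F(t)+(\ell/t)^{2\tau}\big)^{1/2}.\tag{21}$$

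Choose such a cutoff with $\zeta=1$ on $G$. The functional $\mu_G$ is supported in $G$ and annihilates $p$. Hence
$$\sigma\{\xi\le1\}=\mu_G(u^{\rm lo})=\mu_G(\zeta\psi)=\langle u,\zeta\psi\rangle_\tau\le\|u^{\rm lo}\|_{2\tau}\|\zeta\psi\|_0+\|u^{\rm hi}\|_{2\tau-n}\|\zeta\psi\|_n .$$
By (20) and (21), the right side is $O(F(t)+(\ell/t)^{2\tau})$. So (19) yields the hole-filling inequality
$$\Theta(t)\le C_1\big(-t\Theta'(t)+(\ell/t)^{2\tau}\big).$$

Put $4\kappa=\min(1/C_1,\theta)$. Then $(t^{4\kappa}\Theta)'\le t^{4\kappa-1}(\ell/t)^{2\tau}$. Integrating from $C_0\ell$ and using $\Theta\le1$, we get
$$F(t)\le\Theta(t)\lesssim(\ell/t)^{4\kappa}\qquad(\ell\le t\le R).\tag{22}$$

*Step 2: A test function that vanishes on all of $Y$.* Now take $t=R$. Let $\zeta$ be a translate and dilate of a fixed smooth cutoff, with $0\le\zeta\le1$, equal to one on $Q$ and supported within distance $R$ of $Q$. Put
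$$w=\zeta(u+p)=\zeta\psi+\zeta u^{\rm hi}.$$
The nodes of $Y$ in the support of $\zeta$ lie in $G$, so $w$ vanishes on $Y$ by (18). Also $\alpha(w)=\alpha(u+p)=\mu_G(u+p)=1$. Therefore
$$1\le\|w\|_\tau\operatorname{dist}(\alpha,\mathcal M(Y)).\tag{23}$$

By (3), (21) and (22), we have $\|\zeta\psi\|_\tau\lesssim\rho^{-2\kappa}$. For the other term, let $\Lambda=(1-\Delta)^{\tau/2}$. Since $0\le\zeta\le1$,
$$\|\zeta u^{\rm hi}\|_\tau\le1+\|\Lambda(\zeta u^{\rm hi})-\zeta\Lambda u^{\rm hi}\|_0 .$$
The elementary bound $|y^\tau-1|\lesssim|y-1|+|y-1|^n$ for $y\ge0$ shows that, when $R\langle\omega'\rangle\ge1$,
$$|\langle\omega\rangle^\tau-\langle\omega'\rangle^\tau|\lesssim\frac{\langle\omega'\rangle^\tau}{R\langle\omega'\rangle}\,(1+R|\omega-\omega'|)^n .$$
Moreover $\int|\hat\zeta(\omega)|(1+R|\omega|)^n\,d\omega\lesssim1$. By Young's convolution inequality and $\theta\le1$,
$$\|\Lambda(\zeta u^{\rm hi})-\zeta\Lambda u^{\rm hi}\|_0^2\lesssim\int_{R\langle\omega\rangle>1}(R\langle\omega\rangle)^{-2}d\sigma\lesssim F(R)\lesssim\rho^{-4\kappa}.$$
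Thus $\|w\|_\tau\le1+C\rho^{-2\kappa}$.

*Step 3: From $G$ to $5Q$.* The functional $\mu_G$ is admissible in the problem defining $\mu$. With (23), this gives
$$(1+C\rho^{-2\kappa})^{-1}\le\operatorname{dist}(\alpha,\mathcal M(Y))\le\|\mu\|\le1 .$$
This proves (8) and $\|\mu\|\asymp1$. Minimality gives $\mu\perp\mu_G-\mu$, so $\|\mu_G-\mu\|^2=1-\|\mu\|^2\lesssim\rho^{-2\kappa}$.

By the Cauchy–Schwarz inequality with weight $1+\xi$,
$$|\mu(f)|\le\Theta(t)^{1/2}\big(\|f\|_\tau+t^\theta\|f\|_{\tau+\theta}\big)+C\rho^{-\kappa}\|f\|_\tau .$$
Now (9) follows from (22) and $\rho^{-1}\le\ell/t$. $\square$

### A.4 Proof of Theorem 7(a)

We exhibit many pairs of functions that interact in the native space but are not coupled by $U$. Put $h=h_X$, $t=\sqrt h$ and $\eta=d/(10(3d+4\tau))$. Throughout, $h$ is sufficiently small.

*Choice of the pairs.* Choose $k$ with $10t\le2^{-k}<20t$. Then $k\le k_1$, so $Z_k$ is $10t$-separated. The rows of nodes in $Z_k$ are supported in $Z_k$. All other rows have supports of diameter at most $40Mt$.

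Any point can be moved by at most $3t$ to a position farther than $t$ from $Z_k$. Hence, inside a fixed ball at positive distance from $\Omega^c$, we find $J\gtrsim(Mt)^{-d}$ pairs of balls of radius $t$ with these properties:

- all the balls are disjoint and miss $Z_k$;
- the two centres in each pair are between $44Mt$ and $56Mt$ apart.

On the balls of the $j$th pair, place rescaled copies $f_j,g_j$ of a fixed nonnegative smooth bump, normalised in $H^\tau$. No row of $U$ meets both balls, so
$$U(f_j|_X)\cdot U(g_j|_X)=0.\tag{24}$$

*Their interaction.* Away from the origin, the kernel of $(1-\Delta)^\tau$ is a multiple of $|x|^{-\tau-d/2}K_{\tau+d/2}(|x|)$. The multiple is nonzero because $\tau\notin\mathbb N$. This kernel has constant sign, is comparable to $|x|^{-d-2\tau}$ in size near zero, and decays exponentially. Since $\|f_j\|_{L^1}=\|g_j\|_{L^1}\asymp t^{\tau+d/2}$,
$$|\langle f_j,g_j\rangle_\tau|\gtrsim M^{-d-2\tau}.\tag{25}$$

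*Passing to the interpolants.* Let $f$ be one of the bumps and let $e=f-s_{f,X}$. Split $e$ at scale $C_02^{-k_1}$. Proposition 5 at this scale, with $G=\Omega$, $Z=Z_{k_1}$, $\psi=e^{\rm lo}$ and $g=-e^{\rm hi}$, gives $\|e\|_{L^2(\Omega)}\lesssim h^\tau\|e\|_\tau$.

Next, $\|e\|_\tau^2=\langle f,e\rangle_\tau=\int e\,(1-\Delta)^\tau f$. The $L^2$ norm of $(1-\Delta)^\tau f$ is $O(t^{-\tau})$ on $\Omega$ and $O(\|f\|_{L^1})$ on $\Omega^c$. Hence $\|e\|_\tau\lesssim(h/t)^\tau+t^\tau\lesssim h^{\tau/2}$.

Interpolation is an orthogonal projection, and $\eta(d+2\tau)<\tau$. So (25) gives
$$|\langle s_{f_j,X},s_{g_j,X}\rangle_\tau|\ge cM^{-d-2\tau}-Ch^\tau\gtrsim M^{-d-2\tau}.\tag{26}$$

*The two bounds.* On $\operatorname{span}\{\Phi(\cdot-x):x\in X\}$, define the operator $E$ by
$$\langle Ef,g\rangle_\tau=U(f|_X)\cdot U(g|_X)-\langle f,g\rangle_\tau .$$
It has the same eigenvalues as $UAU^\top-I$. By (24) and (26), $|\langle Es_{f_j,X},s_{g_j,X}\rangle_\tau|\gtrsim M^{-d-2\tau}$, which proves the first bound.

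Disjointness of the supports and (3) give $\|\sum_ja_jf_j\|_\tau\lesssim|a|$. The same holds for the $g_j$ and for both families of interpolants. So the Hilbert–Schmidt norm satisfies
$$\|E\|_{\rm HS}^2\gtrsim JM^{-2d-4\tau}\gtrsim h^{-d/2}M^{-3d-4\tau}\ge h^{-2d/5}.$$
Finally, $x-\log(1+x)\gtrsim\min(x^2,|x|)$ for $x>-1$. Therefore (1) gives
$$\mathrm{KL}(U)\gtrsim\min(\|E\|_{\rm HS}^2,\|E\|_{\rm HS})\gtrsim h^{-d/5}.\qquad\square$$

### A.5 Proof of Theorem 7(b)

We use node selection in the opposite direction and insert nodes where the local prediction error is large. Constants may now depend on $M$.

*The nodes.* Run the geometric greedy algorithm on all of $\Omega$. Let $X_0$ be a long initial segment, and let $h$ be its last selection distance. Then $X_0$ is $h$-separated and $h_{X_0}\le h$. It is also an initial segment of a maximin ordering of every finite superset in $\Omega$.

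Choose at least $ch^{-d}$ nodes $z\in X_0$ that are $4Mh$ apart and satisfy $B(z,h)\subset\Omega$. Let $B$ be a closed ball of radius $1/12$ whose centre has norm $1/3$. For each $z$ we add one node $y\in z+hB$, to be specified below. The resulting set $X$ has $h_X\le h\le8q_X$ and $N\asymp h^{-d}$.

The level $k$ of an added node $y$ satisfies $h/4\le2^{-k}\le2h$. So its conditioning set $S$ lies in $X_0\cap B(z,3Mh)$. By Lemma 4 and the hypothesis on $U$,
$$\|p\|_{L^\infty(B(z,h))}\le C_2\max_S|p|\qquad(p\in\mathcal P),\tag{27}$$
where $C_2$ does not depend on the choice of the added nodes. For each $z$, only boundedly many sets $S\subset X_0\cap B(z,3Mh)$ satisfy (27). We treat all of them at once.

*The local interpolant has large coefficients.* Let $f_z(x)=(x^{(1)}-z^{(1)})^{\nu_*}$, where $x^{(1)}$ is the first coordinate. Let $s=\sum_{x\in S}c_x\Phi(\cdot-x)$ interpolate $f_z$ on $S$.

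Let $T$ be the Taylor polynomial of $s$ at $z$ of degree $\nu_*-1$, with $T=0$ if $\nu_*=0$. Since $H^\tau\subset C^{\nu_*}$, we have $|f_z-T|\lesssim h^{\nu_*}\|s\|_\tau$ on $S$. The polynomial $f_z-T$ has leading coefficient one, so (27) implies $\|s\|_\tau\gtrsim1$. On the other hand,
$$\|s\|_\tau^2=\sum_{x\in S}c_xf_z(x)\lesssim h^{\nu_*}\|c\|_1 .$$
Hence $\|c\|_1\gtrsim h^{-\nu_*}$.

*Selection of $y$.* Let $\varphi(v)=|v|^{2\nu}$ for $\nu\notin\mathbb N$, and $\varphi(v)=|v|^{2\nu}\log|v|$ otherwise. The series for $K_\nu$ gives, uniformly on bounded sets,
$$\Phi(hv)=P_h(v)+a_\nu h^{2\nu}\big(\varphi(v)+o(1)\big)\qquad(h\to0),$$
where $a_\nu\ne0$ and $P_h$ is a polynomial of degree at most $2\nu$. Put $v_x=(x-z)/h$. For $v\in B$ we obtain
$$(f_z-s)(z+hv)=\pi(v)+\sum_{x\in S}b_x\varphi(v-v_x)+o(\|b\|_1),\qquad\|b\|_1\gtrsim h^{2\nu-\nu_*},$$
with a polynomial $\pi$ of degree at most $2\nu$.

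Consider all functions $\pi+\sum_xb_x\varphi(\cdot-v_x)$ of this form with $\|\pi\|_{L^\infty(B)}+\|b\|_1=1$. Here the $v_x$ are $1$-separated, have norm at most $3M$, and have distance at least $1/4$ from $B$. These functions form a compact subset of $C(B)$.

None of them vanishes identically on $B$. Otherwise it would vanish on the connected set $\mathbb R^d\setminus\{v_x\}$ by analyticity. As $\varphi$ is not smooth at zero, this would force $b=0$ and then $\pi=0$.

Each function therefore has a zero set of measure zero in $B$. By compactness, the measure of the set where its modulus is at most $\beta$ tends to zero as $\beta\to0$, uniformly over the family. A union bound over the possible $S$ now gives, for small $h$, one point $y\in z+hB$ with
$$|(f_z-s)(y)|\gtrsim h^{2\nu-\nu_*}\quad\text{for every }S\text{ satisfying (27)}.$$

*The condition number.* Let $\lambda_y$ be the classical prediction error functional at $y$, so that $\lambda_y(f_z)=(f_z-s)(y)$. By (27) and the Hahn–Banach theorem, some $\lambda\in\delta_y+\mathcal M(S)$ annihilates $\mathcal P$ and has total variation at most $1+C_2$. Then $|\hat\lambda(\omega)|\lesssim\min(1,(h|\omega|)^n)$, and so $\|\lambda_y\|\le\|\lambda\|\lesssim h^\nu$. Summing over the added nodes gives
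$$\sum_y\frac{|\lambda_y(f_z)|^2}{\|\lambda_y\|^2}\gtrsim h^{-d+2(\nu-\nu_*)}.$$

On $\Omega$, each $f_z$ is a combination, with bounded coefficients, of the monomials $(x^{(1)})^j$ for $0\le j\le\nu_*$. These have fixed extensions in $H^\tau$. One such extension $f$ therefore satisfies
$$|U(f|_X)|^2\gtrsim N^{1-2(\nu-\nu_*)/d}\,\|f\|_\tau^2 .$$
This bounds the largest eigenvalue of $UAU^\top$ from below. The smallest eigenvalue is at most one, because all diagonal entries equal one. $\square$
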